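\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\centerline{\bf THE RANK OF A SINGULARITY IN THE YANG-MILLS FLOW}
\bigskip
\noindent{\it Mathematics Subject Classification: 53E99, 53C07, 58E15}
\begin{center}
Claude\\
Autonomous unpublished manuscript
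\end{center}

\section{Introduction}

On a closed manifold of dimension at most four, the Yang-Mills flow has no singularities in finite time. This is due to R{\aa}de \cite{ra} in dimensions two and three, and to Waldron \cite{wa1} in dimension four, where bubbles may still form at infinite time \cite{sc}. In higher dimensions finite-time singularities do occur \cite{na}. Weinkove \cite{we} proved that a rapidly forming singularity has a shrinking soliton as a blow-up limit, and wrote down explicit $SO(n)$ solitons on $\R^n$ for $5\le n\le 9$ (see also Gastel \cite{ga}). Much later work concerns the stability of these examples and the flows which converge to them \cite{ds,gs,kl,gw}.

Kelleher and Streets \cite{ks} asked for a classification of the stable solitons, and for the soliton of least entropy with a given gauge group. These are questions about infinitely many groups, and none of the results above limits how much of the gauge group a singularity can use. The analogous issue for mean curvature flow is the codimension. There Colding and Minicozzi \cite{cm} showed that an ancient solution lies in a Euclidean subspace of dimension bounded linearly by its entropy.

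We prove a theorem of this kind for gauge fields. However large the bundle is, a rapidly forming singularity takes place in a subbundle whose rank is bounded linearly by the density of the singular point. This holds for every blow-up limit, and it holds for the flow itself with a gain of a power of $T-t$. In dimension four we prove a corresponding bound for all singularities.

\bigbreak

Let $M$ be a closed Riemannian $n$-manifold, and let $E$ be a real vector bundle of rank $r$ with an inner product and compact structure group $G\subset SO(r)$. A connection $A$ has covariant derivative $D$ and curvature $F_{ij}=[D_i,D_j]$. In an orthonormal frame the flow is
$$\partial_tA_j=D_iF_{ij}.$$
Linear maps carry the Hilbert-Schmidt norm $|\cdot|$ and the operator norm $|\cdot|_\op$. We put $|F|^2=\sum_{i<j}|F_{ij}|^2$, and let $|F|_\op$ be the largest value of $|F(e,e')|_\op$ over unit vectors $e,e'$. Thus $|F|_\op\le|F|$. The {\it essential rank} of $A$ is
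$$\rho(A)=r-\dim\{s\in\Gamma(E)\mid Ds=0\}.$$
So $A$ is the direct sum of a trivial connection and a connection of rank $\rho(A)$, and its holonomy lies in $SO(\rho(A))$. For a flow $A(t)$, we count only sections which are independent of $t$ and parallel for all $t$.

For a solution on $M\times[0,T)$, the {\it density} at $(X,T)$ is
$$\Theta=\lim_{t\to T}\,(T-t)^2\int_M|F(t)|^2\,\frac{e^{-d(X,\cdot)^2/4(T-t)}}{(4\pi(T-t))^{n/2}}\,dV.$$
The limit exists by Hamilton's monotonicity formula \cite{ha}. Our main result is the following.

\begin{maintheorem}
Let $n\ge5$, $K>0$ and $0<\eps<1/2$. There are constants $C_0=C_0(n,K)$ and $C_1=C_1(n,K,\eps)$, independent of $M$, $E$ and $G$, with the following property. Let $A$ be a smooth solution of the Yang-Mills flow on $M\times[0,T)$ with
$$(T-t)|F|_\op\le K,$$
and let $\Theta$ be its density at a singular point $(X,T)$.
\begin{enumerate}
\item[(i)] Every limit $\overline A$ of blow-ups of $A$ around points $(X_i,T)$, with $X_i\to X$ and with factors tending to zero, satisfies
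$$\rho(\overline A)\le C_0\Theta.$$
\item[(ii)] For each $R>0$ there is a constant $B=B(A,X,R,\eps)$ such that, for all $t$ close to $T$, the bundle splits orthogonally over the ball $B(X,R\sqrt{T-t})$ as $E=E'_t\oplus E''_t$, with
$$\rank E'_t\le C_1\Theta,\qquad |F(t)\xi|\le\frac{B\,|\xi|}{(T-t)^{1/2+\eps}}\quad\text{for }\xi\in E''_t.$$
\end{enumerate}
\end{maintheorem}

The hypothesis is that of \cite{we}. We do not need to know that the blow-up limit is unique, or anything about its behaviour at infinity. The $\eps$-regularity theorem says that a non-flat limit costs a definite amount of density. Part (i) says that each unit of rank does. It is deduced from a statement about ancient solutions.

\begin{theorem}\label{ancient}
Let $A$ be a smooth solution on $\R^n\times(-\infty,0)$, with $n\ge4$, such that
$$|t|\,|F|_\op\le K,\qquad\int_{B(0,R)}|F(t)|^2\le\Lambda R^{n-4}\quad\text{for all }R\ge\sqrt{|t|}.$$
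Then $\rho(A)\le C(n,K)\Lambda$. In particular, there is $N(n,K)$ such that every ancient solution with $|t|\,|F|\le K$ has essential rank at most $N(n,K)$.
\end{theorem}

Hence, for each $n$ and $K$, the solitons with $|t|\,|F|\le K$ for all gauge groups together are already found on a single bundle of rank $N(n,K)$. By the compactness argument of \cite{we}, they form a compact set modulo gauge and trivial summands.

The singularity models in dimension four are Yang-Mills connections, and for these no pointwise bound is needed. Let $\cF$ be the symmetric endomorphism of $T^*M\otimes E$ given by
$$(\cF v)_j=F_{ji}v_i.$$
It satisfies $\tr\cF^2=2|F|^2$ and $|\cF|_\op\le n|F|_\op$.

\begin{theorem}\label{closed}
Let $M$ be closed and simply connected, of dimension $n\ge4$. There is a constant $C_M$ such that every Yang-Mills connection $A$, on a bundle of any rank, satisfies
$$\rho(A)\le C_M\int_M\tr\big((\cF^2)^{n/4}\big).$$
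In particular, if $n=4$ then $\rho(A)\le 2C_M\int_M|F|^2$.
\end{theorem}

\begin{corollary}\label{four}
Let $A(t)$ solve the Yang-Mills flow on a closed simply connected four-manifold. If $A_\infty$ is an Uhlenbeck limit along some sequence $t_i\to\infty$, with bubbles $B_1,\dots,B_m$, then
$$\rho(A_\infty)+\rho(B_1)+\dots+\rho(B_m)\le C_M'\int_M|F(0)|^2.$$
\end{corollary}

For instantons on $S^4$ the bound is classical: Atiyah, Hitchin and Singer \cite{ahs} showed that an irreducible $SU(N)$ instanton has charge at least $N/2$. Theorem \ref{closed} extends this, up to the constant, to non-minimal connections and to every metric on every simply connected four-manifold. On simply connected manifolds it also strengthens the energy gap theorems for non-flat connections \cite{mi,fe,dw} by a factor of the rank. It has the following consequence in complex geometry.

\begin{corollary}\label{bogomolov}
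Let $M$ be a compact simply connected K\"ahler surface. There is $c>0$ such that every slope-stable holomorphic bundle $V$ on $M$, of any rank $N$, satisfies
$$2Nc_2(V)-(N-1)c_1(V)^2\ge c\,(N^2-1).$$
\end{corollary}

Bogomolov's inequality says that the left side is nonnegative. An improvement of order $N^2$ on certain simply connected surfaces was proposed by Douglas, Reinbacher and Yau \cite{dry}. Our constant is not explicit.

The linear growth in these results is optimal. We do not show that the dependence on $K$ is necessary, and we do not treat slowly forming singularities in dimensions $n\ge5$.

The bound in \cite{cm} comes from counting caloric functions, since the coordinates of a mean curvature flow are caloric. Related arguments for minimal submanifolds and harmonic maps are in \cite{cly,kas}. A connection has no such coordinates, and we argue differently. First, all but boundedly many of the lowest $r$ eigenvalues of the connection Laplacian on $E$ are small. Second, if $s$ solves the covariant heat equation then $Ds$ solves a linear equation, which contracts in all but boundedly many directions. Together these force most of the small eigenvalues to zero.

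The passage from $s$ to $Ds$ is a form of the familiar fact that infinitesimal gauge transformations are Jacobi fields. We measure contraction by volumes, as in the theory of attractors \cite{cft}. For Theorem \ref{closed} we use Cwikel's method \cite{cw}, whose operator-valued form is due to Hundertmark \cite{hu}. Eigenvalue counts of this type were used to bound the index of Yang-Mills connections in \cite{ta1,gks}.

Section 2 contains the linear estimates. In section 3 we prove Theorem \ref{ancient} and the Main Theorem. Section 4 treats closed manifolds, and section 5 gives examples.

\section{Estimates on sections of the bundle}

Write $\triangle=D_iD_i$. We start from an identity.

\begin{lemma}\label{commute}
Let $s$ be a section of $E$ and let $v=Ds$.
\begin{enumerate}
\item[(a)] If $A$ is Yang-Mills, then $D\triangle s=\triangle v-\Ric v+2\cF v$.
\item[(b)] If $A$ solves the Yang-Mills flow and $\partial_ts=\triangle s$, then
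\begin{equation}\label{veq}
\partial_tv=\triangle v-\Ric v+2\cF v.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Commuting derivatives twice gives
$$D_j\triangle s=\triangle v_j-R_{jk}v_k+2F_{ji}v_i+(D_iF_{ji})s.$$
This proves (a). In case (b), $\partial_tv_j=D_j\triangle s+(D_iF_{ij})s$, and the two terms involving $DF$ cancel.
\end{proof}

For the rest of this section we work in one of two settings. In the first, $M$ is closed and $A$ is a smooth solution on $[0,T)$. In the second, $M=\R^n$, $X=0$, $T=0$, and $A$ is ancient. We assume that, for $t$ close to $T$,
\begin{equation}\label{hyp}
(T-t)|F|_\op\le K,\qquad\int_{B(X,R)}|F(t)|^2\le\Lambda R^{n-4}\quad\text{for }\sqrt{T-t}\le R\le R_0,
\end{equation}
where $\Lambda>0$. On a closed manifold we take $R_0>0$ so small that the balls of radius up to $2R_0$ about $X$ are convex and nearly Euclidean. How close $t$ must be to $T$ may then depend on all the data, including $r$, but constants depend only on the quantities indicated. On $\R^n$ we take $R_0=\infty$, and ``close to $T$'' means ``for all $t<0$''.

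Let $p_\tau(x,y)$ be the scalar heat kernel. By Li and Yau \cite{ly}, for each $\delta\in(0,1)$ there is $C=C(n,\delta)$ such that
\begin{equation}\label{ly}
C^{-1}\tau^{-n/2}e^{-d(x,y)^2/(4-\delta)\tau}\le p_\tau(x,y)\le C\tau^{-n/2}e^{-d(x,y)^2/(4+\delta)\tau}
\end{equation}
for all sufficiently small $\tau$ (for all $\tau$ on $\R^n$). By Kato's inequality, the heat kernel of a metric connection is bounded in operator norm by $p_\tau$; see \cite{hsu}. The same maximum principle argument applies when the connection depends on time. This is the reason that our constants do not depend on $r$.

Define probability measures
$$d\nu_t=p_{T-t}(X,\cdot)\,dV,$$
and write $\|\cdot\|_t$ for the norm of $L^2(\nu_t)$. The density of $\nu_t$ solves the backward heat equation. So if $\partial_ts=\triangle s$, then
\begin{equation}\label{mass}
\frac{d}{dt}\|s\|_t^2=-2\|Ds\|_t^2.
\end{equation}
On $\R^n$, this and the other identities below are first obtained for compactly supported initial data and then extended by density.

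The quadratic form $\|Ds\|_t^2$ on $L^2(\nu_t;E)$ has discrete spectrum. On $\R^n$ this holds because its semigroup is dominated by the Ornstein-Uhlenbeck semigroup, which is Hilbert-Schmidt. Let $0\le\mu_1(t)\le\mu_2(t)\le\cdots$ be the eigenvalues. We rescale the first $r$ of them and list them in decreasing order:
$$a_j(t)=\big((T-t)\,\mu_{r+1-j}(t)\big)^{1/2},\qquad j=1,\dots,r.$$

\begin{lemma}\label{frame}
For $t$ close to $T$, we have $\sum_{j=1}^ra_j(t)^2\le C(n)\Lambda$.
\end{lemma}

\begin{proof}
Put $\ell=\sqrt{T-t}$ and $B_R=B(X,R)$. For $x,y\in B_{R_0}$, let $\gamma_{y,x}:[0,1]\to M$ be the geodesic from $y$ to $x$, and let $P_y(x):E_y\to E_x$ be parallel transport along it. The formula for the variation of parallel transport gives
$$|DP_y|(x)\le C\,d(x,y)\int_0^1|F|(\gamma_{y,x}(u))\,du,$$
where $D$ acts on the variable $x$. The point $\gamma_{y,x}(u)$ is an injective function of $x$ with Jacobian bounded below when $u\ge1/2$. The same is true as a function of $y$ when $u\le1/2$. Hence, for $\ell\le R\le R_0$,
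$$\int_{B_R}\int_{B_R}|DP_y(x)|^2\,dx\,dy\le CR^{n+2}\int_{B_R}|F|^2\le C\Lambda R^{2n-2}.$$
Average over $y\in B_\ell$, and sum over dyadic annuli in $x$ using \eqref{ly}. We find a point $y\in B_\ell$ with
$$\int_{B_{R_0}}|DP_y|^2\,d\nu_t\le C\Lambda\ell^{-2}\sum_{i\ge0}2^{(2n-2)i}e^{-4^i/20}\le C\Lambda\ell^{-2}.$$

Let $\chi$ be a cutoff supported in $B_{R_0}$ and equal to one on $B_{R_0/2}$; on $\R^n$ take $\chi=1$. If $e_1,\dots,e_r$ is an orthonormal basis of $E_y$, the sections $s_j=\chi P_ye_j$ are orthogonal in $L^2(\nu_t)$, and $\|s_j\|_t^2\ge1/2$. Moreover
$$\sum_j\|Ds_j\|_t^2\le C\Lambda\ell^{-2}+CrR_0^{-2}\,\nu_t(M\setminus B_{R_0/2}).$$
The last term tends to zero as $t\to T$, and is absent on $\R^n$. The sum of the first $r$ eigenvalues is at most the sum of the Rayleigh quotients of any $r$ orthogonal sections, so the lemma follows.
\end{proof}

For a bounded operator $S$ between Hilbert spaces, let $\sigma_j(S)$ be the distance in operator norm from $S$ to the operators of rank less than $j$. For compact $S$ these are the singular values, and $\sigma_j(S)\le j^{-1/2}\|S\|_\HS$. Let
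$$\cU(t',t):L^2(\nu_t;T^*M\otimes E)\to L^2(\nu_{t'};T^*M\otimes E),\qquad t\le t'<T,$$
be the solution operator of \eqref{veq}.

\begin{lemma}\label{propagator}
Let $L>1$, let $t$ be close to $T$, and define $t'$ by $T-t=L(T-t')$. Then
$$\|\cU(t'',t)\|\le2L^{2nK}\quad\text{for }t\le t''\le t',$$
and there is a constant $C=C(n,K,L)$ such that
$$\sigma_j(\cU(t',t))\le3\quad\text{for }j>C\Lambda.$$
\end{lemma}

\begin{proof}
Suppose that $\Ric\ge-\kappa$ with $\kappa\ge0$. A solution of \eqref{veq} satisfies
$$\frac{d}{dt}\|v\|_t^2\le\Big(2\kappa+\frac{4nK}{T-t}\Big)\|v\|_t^2.$$
This gives the first bound, since $e^{\kappa(T-t)}\le2$ for $t$ close to $T$. Let $\cU_0$ be the solution operator for \eqref{veq} with the term $2\cF v$ removed. In the same way $\|\cU_0\|\le2$, and the kernel of $\cU_0(t',u)$ is bounded in operator norm by $2p_{t'-u}$.

Rescale so that $T-t'=1$. Duhamel's formula reads
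\begin{equation}\label{duhamel}
\cU(t',t)=\cU_0(t',t)+2\int_t^{t'}\cU_0(t',u)\,\cF(u)\,\cU(u,t)\,du.
\end{equation}
Choose $\theta=\theta(n,K,L)\in(0,L-1)$ so that $8nKL^{2nK}\theta\le1/2$. The part of the second term coming from $u\ge t'-\theta$ then has norm at most $1/2$.

For the other values of $u$, put $\tau=t'-u\in[\theta,L]$. As an operator from $L^2(\nu_u)$ to $L^2(\nu_{t'})$,
$$\|\cU_0(t',u)\cF(u)\|_\HS^2\le4\int_M|\cF(y,u)|^2I(y)\,dy,\qquad I(y)=\frac{\int_Mp_\tau(x,y)^2\,p_1(X,x)\,dx}{p_{1+\tau}(X,y)}.$$
By the triangle inequality and Cauchy-Schwarz,
$$\frac{2d(x,y)^2}{\tau}+d(X,x)^2\ge(1-\delta)\frac{d(X,y)^2}{1+\tau/2}+\delta\,d(X,x)^2.$$
Insert \eqref{ly} and integrate in $x$, using volume comparison. This gives
$$I(y)\le C\exp\Big(-d(X,y)^2\Big[\frac{1-\delta}{(4+\delta)(1+\tau/2)}-\frac1{(4-\delta)(1+\tau)}\Big]\Big).$$
Since $\theta\le\tau\le L$, we can choose $\delta=\delta(\theta)$ so that the bracket is at least some $c(n,K,L)>0$. Summing \eqref{hyp} over dyadic annuli, we obtain
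$$\|\cU_0(t',u)\cF(u)\|_\HS^2\le C(n,K,L)\Lambda.$$
On a closed manifold there is also a contribution from outside the original ball $B(X,R_0)$. It tends to zero as $t\to T$, because the total energy is bounded and the Gaussian factor is exponentially small there.

Thus \eqref{duhamel} writes $\cU(t',t)$ as an operator of norm at most $5/2$ plus an operator $S$ with $\|S\|_\HS^2\le C\Lambda$. For $j>4C\Lambda$ we have $\sigma_j(S)\le1/2$, which proves the lemma.
\end{proof}

The point of the lemma is that the bound $3$ does not depend on $L$.

\section{Formation of singularities}

We keep the assumptions \eqref{hyp}. The following decay estimate is the main step.

\begin{proposition}\label{decay}
Let $0<\eps<1/2$. There is $C=C(n,K,\eps)$ such that, if $k$ is an integer with $C\Lambda<k\le r$ and $t_1$ is close to $T$, then
$$a_k(t)\le C\Big(\frac{T-t}{T-t_1}\Big)^{1/2-\eps}\qquad\text{for }t_1\le t<T.$$
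\end{proposition}

\begin{proof}
Put $\Pi_k(t)=a_1(t)\cdots a_k(t)$. Since $a\le e^{a^2/2}$ for $a\ge0$, Lemma \ref{frame} gives
\begin{equation}\label{trivial}
a_1(t)\cdots a_j(t)\le e^{C_n\Lambda}\qquad\text{for every }j\le r,
\end{equation}
where $C_n$ depends only on $n$. Let $L=18^{1/\eps}$, let $t$ be close to $T$, and define $t'$ by $T-t=L(T-t')$. We will compare $\Pi_k(t')$ with $\Pi_k(t)$.

Put $\eta=L^{-2nK}/4$, and let $m$ be the number of indices $j$ with $a_j(t)>\eta$. By Lemma \ref{frame}, $m\le C(n)\Lambda\eta^{-2}$. We may therefore assume that $k>m$. Let $Y\subset L^2(\nu_t;E)$ be spanned by the first $r-m$ eigensections. The map
$$Q:Y\to L^2(\nu_t;T^*M\otimes E),\qquad Qs=\sqrt{T-t}\;Ds,$$
has singular values $a_{m+1}(t),\dots,a_r(t)$, all at most $\eta$.

Evolve $s\in Y$ by the covariant heat equation, and call the result $s(u)$. Lemma \ref{commute} gives $Ds(u)=\cU(u,t)Ds$. By \eqref{mass} and Lemma \ref{propagator},
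$$\|s(t')\|_{t'}^2\ge\|s\|_t^2-8L^{4nK}(T-t)\|Ds\|_t^2\ge\tfrac12\|s\|_t^2.$$
In particular the evolved sections form a space of dimension $r-m$. Writing $\cU=\cU(t',t)$, we have
$$\frac{\sqrt{T-t'}\,\|Ds(t')\|_{t'}}{\|s(t')\|_{t'}}\le2L^{-1/2}\,\frac{\|\cU Qs\|_{t'}}{\|s\|_t}.$$
The min-max principle now compares the $i$-th eigenvalue at time $t'$ with the $i$-th smallest singular value of $\cU Q$. In our ordering, this says that
$$a_j(t')\le2L^{-1/2}\sigma_{j-m}(\cU Q),\qquad m<j\le r.$$
Horn's inequality $\prod_{i\le q}\sigma_i(\cU Q)\le\prod_{i\le q}\sigma_i(\cU)\sigma_i(Q)$ holds for every $q$ (see \cite[Chapter 1]{si}). Together with Lemma \ref{propagator}, it gives
$$\prod_{j=m+1}^ka_j(t')\le(6L^{-1/2})^{k-m}\,(2L^{2nK})^{C\Lambda}\prod_{j=m+1}^ka_j(t).$$
For the first $m$ factors we use \eqref{trivial} at time $t'$ and the definition of $m$:
$$\prod_{j=1}^ma_j(t')\le e^{C_n\Lambda}\,\eta^{-m}\prod_{j=1}^ma_j(t).$$
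Multiply these inequalities and recall that $m\le C\Lambda$. We obtain
$$\Pi_k(t')\le e^{C'\Lambda}(6L^{-1/2})^k\,\Pi_k(t),$$
with $C'=C'(n,K,\eps)$ independent of $k$. We may take $C'\ge C_n$. If $k>C'\Lambda$, then $e^{C'\Lambda}\le3^k$, and so
\begin{equation}\label{step}
\Pi_k(t')^{1/k}\le18L^{-1/2}\,\Pi_k(t)^{1/k}=L^{-(1/2-\eps)}\,\Pi_k(t)^{1/k}.
\end{equation}

Now let $t\ge t_1$. Choose $t_2$ and an integer $i\ge0$ with $T-t_2=L^i(T-t)$ and $(T-t_1)/L<T-t_2\le T-t_1$. By \eqref{trivial}, $\Pi_k(t_2)^{1/k}\le3$. Applying \eqref{step} $i$ times gives
$$a_k(t)\le\Pi_k(t)^{1/k}\le3L^{-i(1/2-\eps)},$$
and $L^{-i}\le L(T-t)/(T-t_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient}]
Apply Proposition \ref{decay} with $\eps=1/4$ and $k=\lfloor C\Lambda\rfloor+1$. If $k>r$ there is nothing to prove. Otherwise let $t_1\to-\infty$. We find that $a_k(t)=0$ for every $t$. Hence the space $Z_t$ of parallel sections of $A(t)$ has dimension at least $r-k+1$.

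Evolve $s\in Z_t$ by the covariant heat equation. By Lemma \ref{commute}, $Ds$ remains zero, and therefore $\partial_ts=0$. Thus $Z_t\subset Z_{t'}$ for $t\le t'$. The intersection of the $Z_t$ then has dimension at least $r-k+1$, and $\rho(A)\le k-1\le C\Lambda$.

Suppose finally that $|t|\,|F|\le K$. Apply Hamilton's monotonicity formula on $\R^n$, with the backward heat kernel centred at $(0,t+R^2)$, between the times $t-R^2$ and $t$. It gives
$$R^{4-n}\int_{B(0,R)}|F(t)|^2\le C(n)R^4\sup|F(t-R^2)|^2\le C(n)K^2.$$
So the first part applies with $\Lambda=C(n)K^2$.
\end{proof}

To pass to a flow on a closed manifold, we need to verify \eqref{hyp}. For a cutoff $\varphi_x$ of fixed radius about $x$, put
$$\Phi(R,x,t)=R^4\int_M|F(t)|^2\,\frac{e^{-d(x,\cdot)^2/4R^2}}{(4\pi R^2)^{n/2}}\,\varphi_x^2\,dV.$$
Then $\Theta=\lim_{R\to0}\Phi(R,X,T-R^2)$. We use Hamilton's formula in the form given in \cite[Theorem 2.1]{wa2}: for each $\delta>0$, and all sufficiently small $R_1\ge R>0$,
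\begin{equation}\label{hamilton}
\Phi(R,x,t)\le(1+\delta)\,\Phi(R_1,x,t-R_1^2+R^2)+\delta.
\end{equation}

\begin{lemma}\label{morrey}
There is a constant $c_n$ with the following property. For each $\Lambda>c_n\Theta$ there is $R_0>0$ such that
$$\int_{B(x,R)}|F(t)|^2\le\Lambda R^{n-4}$$
whenever $R\le R_0$, $d(x,X)\le R_0$ and $T-R_0^2\le t<T$.
\end{lemma}

\begin{proof}
Given $\delta>0$, fix $R_1$ so small that \eqref{hamilton} holds and $\Phi(R_1,X,T-R_1^2)\le\Theta+\delta$. The solution is smooth near time $T-R_1^2$. So, as $(R,x,t)\to(0,X,T)$, the right side of \eqref{hamilton} tends to a number at most $(1+\delta)(\Theta+\delta)+\delta$. Hence $\limsup\Phi(R,x,t)\le\Theta$. For small $R$, we also have $R^{4-n}\int_{B(x,R)}|F(t)|^2\le c_n\Phi(R,x,t)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since the rank of $E$ is finite, $(T-t)|F|$ is bounded. By \cite[Theorem 2.1]{we},
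\begin{equation}\label{shi}
|D^jF|\le B_j(T-t)^{-1-j/2}
\end{equation}
for $t$ close to $T$, with constants depending on $A$. As in \cite{we}, every sequence of blow-ups therefore has a subsequence which converges smoothly, modulo gauge, to an ancient solution $\overline A$ on $\R^n$. By Lemma \ref{morrey}, $\overline A$ satisfies the hypotheses of Theorem \ref{ancient} for every $\Lambda>c_n\Theta$. This proves (i).

For (ii), let $C$ be the constant of Proposition \ref{decay}, and put $C_1=Cc_n$ and $k=\lfloor C_1\Theta\rfloor+1$. If $k>r$, take $E'_t=E$. Otherwise choose $\Lambda>c_n\Theta$ with $C\Lambda<k$. By Lemma \ref{morrey} and Proposition \ref{decay},
$$\mu_{r-k+1}(t)\le B(T-t)^{-2\eps}$$
for $t$ close to $T$. Here and below, $B$ may depend on $A$, $X$, $R$ and $\eps$.

Put $\ell=\sqrt{T-t}$ and $t_-=T-2\ell^2$. Let $Y$ be spanned by the first $r-k+1$ eigensections at time $t_-$. Take $s\in Y$ of unit norm and evolve it by the covariant heat equation. By Lemma \ref{propagator}, $v=Ds$ satisfies $\|v(u)\|_u\le B\ell^{-2\eps}$ for $t_-\le u\le t$. On $B(X,2R\ell)\times[t_-,t]$, the density of $\nu_u$ is at least $\ell^{-n}/B$. Interior estimates for \eqref{veq}, with \eqref{shi}, now give
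\begin{equation}\label{pointwise}
|Ds|+\ell\,|D^2s|\le B\ell^{-2\eps}\qquad\text{on }B(X,R\ell)\text{ at time }t.
\end{equation}

We claim that $|s|\to1$ on this ball as $t\to T$, uniformly in the choice of $s$. By \eqref{mass}, $\|s(t)\|_t\to1$. The Poincar\'e inequality for the heat kernel measure \cite[Section 4.7]{bgl} and Kato's inequality bound the variance of $|s(t)|$ under $\nu_t$ by $B\ell^2\|Ds\|_t^2\le B\ell^{2-4\eps}$. Hence $|s(t)|-1\to0$ in $L^2(\nu_t)$. The ball has $\nu_t$-measure bounded below, and by \eqref{pointwise} the oscillation of $|s|$ on it is at most $B\ell^{1-2\eps}$. This proves the claim.

It follows that, for $t$ close to $T$, the values of the evolved sections form a subbundle $E''_t$ of rank $r-k+1$ over the ball. Since $F_{ij}s=D_iD_js-D_jD_is$, the estimate \eqref{pointwise} gives $|F\xi|\le B\ell^{-1-2\eps}|\xi|$ for $\xi\in E''_t$. The orthogonal complement $E'_t$ has rank $k-1\le C_1\Theta$.
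\end{proof}

\section{Yang-Mills connections and singularities in dimension four}

In this section $M$ is closed and simply connected, and we normalize its volume to be one. Constants depend only on $M$ unless we say otherwise. Write $\cE=\int_M|F|^2$, and let $H=-\triangle$ be the connection Laplacian. The first lemma replaces Lemma \ref{frame}. It is the only place where we use more topology than $b_1(M)=0$.

\begin{lemma}\label{globalframe}
For any metric connection on $E$ there is a smooth bundle map $S:M\times\R^r\to E$ with $|S|_\op\le1$ and
$$\int_M|DS|^2+\tr(I-S^*S)\le C\cE.$$
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space, with nearest point retraction $\pi$. Cover $M$ by finitely many convex balls $B_a$ of a small radius. For nearby points $y,x$, let $P(x,y)$ be parallel transport along the path $\pi((1-u)y+ux)$. Three nearby points span a triangle $\pi(u_0y_0+u_1y_1+u_2y_2)$. The holonomy around its boundary differs from the identity, in Hilbert-Schmidt norm, by at most $C$ times the integral of $|F|$ with respect to the barycentric coordinates $u_i$. Similarly $|DP(\cdot,y)|(x)$ is at most $C$ times the average of $|F|$ along the path from $y$ to $x$.

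Choose points $y_a\in B_a$ independently and uniformly at random. Whenever the vertices of a segment or triangle are independent and uniform in their balls, a point with given barycentric coordinates has a density bounded by $C$. Indeed, one coordinate is at least $1/3$, and the point is an injective function of the corresponding vertex, with Jacobian bounded below. Taking expectations, we find a choice of the $y_a$ for which, with $P_{ba}=P(y_b,y_a)$,
\begin{multline}\label{random}
\sum_{a,b,c}|P_{ac}P_{cb}P_{ba}-I|^2+\sum_a\int_{B_a}|DP(\cdot,y_a)|^2\\
+\sum_{a,b}\int_{B_a\cap B_b}|P(x,y_a)-P(x,y_b)P_{ba}|^2\,dx\le C\cE.
\end{multline}
The sums run over the triangles, vertices and edges of the nerve of the cover.

Choose a maximal tree in the nerve. By transporting one frame along it, we get isometries $e_a:\R^r\to E_{y_a}$. The matrices $g_{ba}=e_b^{-1}P_{ba}e_a$ equal $I$ on the edges of the tree. The nerve is homotopy equivalent to $M$, so it is simply connected. Each $g_{ba}$ is therefore a product of a bounded number of conjugates of holonomies around triangles. The Hilbert-Schmidt distance on $O(r)$ is bi-invariant, so \eqref{random} gives $|g_{ba}-I|^2\le C\cE$.

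The isometries $S_a(x)=P(x,y_a)e_a$ thus satisfy
$$\int_{B_a}|DS_a|^2+\int_{B_a\cap B_b}|S_a-S_b|^2\le C\cE.$$
Let $\phi_a$ be a partition of unity subordinate to the cover, and put $S=\sum\phi_aS_a$. Then $|S|_\op\le1$. The lemma follows from the identities
$$DS=\sum_a\phi_aDS_a+\sum_{a,b}\phi_b\,d\phi_a\otimes(S_a-S_b),\qquad\tr(I-S^*S)=\frac12\sum_{a,b}\phi_a\phi_b|S_a-S_b|^2.\qedhere$$
\end{proof}

The next lemma is the Cwikel-Lieb-Rozenblum bound for bundles. We include Cwikel's argument in order to show that the constant depends on neither the rank nor the connection.

\begin{lemma}\label{clr}
Let $V\ge0$ be a bounded symmetric endomorphism of a bundle with a metric connection. If $U$ is a space of $H^1$ sections on which $\ip{(H+1)v}{v}\le\ip{Vv}{v}$ in $L^2$, then
$$\dim U\le C\int_M\tr V^{n/2}.$$
\end{lemma}

\begin{proof}
Put $J=H+1$ and $W=V^{1/2}J^{-1/2}$. Then $\|W\psi\|\ge\|\psi\|$ for $\psi\in J^{1/2}U$. Let $\chi_j$ be the pointwise spectral projection of $V$ for the interval $(4^{j-1},4^j]$, and let $\pi_k$ be the spectral projection of $J$ for $(4^{k-1},4^k]$. Then $\|\chi_jW\pi_k\|\le2^{j-k+1}$. For a fixed value of $k-j$, these operators have mutually orthogonal domains and ranges. Hence
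$$W_1=\sum_{k-j\ge3}\chi_jW\pi_k\qquad\text{satisfies}\qquad\|W_1\|\le\sum_{l\ge3}2^{1-l}=\tfrac12.$$
So $W_2=W-W_1$ satisfies $\|W_2\psi\|\ge\|\psi\|/2$ on $J^{1/2}U$, and $\dim U\le4\|W_2\|_\HS^2$.

For $k\ge0$, heat kernel domination bounds the kernel of $\pi_k$ on the diagonal by $e\,p_{4^{-k}}(x,x)I\le C4^{kn/2}I$. Also $\pi_k=0$ for $k<0$. The kernel of $G_j=\sum_{k\le j+2}J^{-1}\pi_k$ therefore satisfies $G_j(x,x)\le C4^{j(n/2-1)}I$, since $n>2$. It follows that
$$\|W_2\|_\HS^2=\sum_j\int_M\tr\big(\chi_jV\,G_j(x,x)\big)\le C\int_M\tr V^{n/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
We may discard the parallel sections, which changes neither $\rho(A)$ nor the integral in the theorem. So assume that $H$ has no kernel on $E$, and that $r=\rho(A)$. Let $\lambda$ be the first eigenvalue of the Hodge Laplacian on real one-forms. It is positive because $b_1(M)=0$. Put $c_0=\lambda/8$, and let $S$ be given by Lemma \ref{globalframe}.

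\medskip
\noindent{\it Step 1.} Let $Y$ be the span of the eigensections of $H$ on $E$ with eigenvalue at most $c_0/2$, and let $\pi_Y$ be the projection onto $Y$. The map $\xi\mapsto S\xi$ from $\R^r$ to $L^2(E)$ has norm at most one. For an orthonormal basis $e_j$ of $\R^r$, it follows that
$$\dim Y\ge\sum_j\|\pi_YSe_j\|^2\ge\sum_j\Big(\|Se_j\|^2-\frac2{c_0}\|D(Se_j)\|^2\Big)\ge r-C\cE.$$

\medskip
\noindent{\it Step 2.} Let $Z$ be the span of the eigenforms of $H+\Ric$ on $T^*M\otimes E$ with eigenvalue at most $c_0$. We claim that $\dim Z\le C\cE$.

The Weitzenb\"ock formula is
$$\|d_Av\|^2+\|d_A^*v\|^2=\ip{(H+\Ric-\cF)v}{v}.$$
Apply the definition of $\lambda$ to the $\R^r$-valued one-form $S^*v$. Since $|S|_\op\le1$, we get
$$\lambda\|S^*v\|^2\le2\ip{(H+\Ric-\cF)v}{v}+C\sum_i\|(D_iS)^*v\|^2.$$
Now use $\|v\|^2=\|S^*v\|^2+\ip{(I-SS^*)v}{v}$ and $|\ip{\cF v}{v}|\le c_0\|v\|^2+C\|\cF v\|^2$. The result is
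$$\tfrac34\|v\|^2\le\frac2\lambda\ip{(H+\Ric)v}{v}+\ip{Vv}{v},$$
where
$$V=C\Big(\cF^2+I-SS^*+\sum_i(D_iS)(D_iS)^*\Big)\ge0,\qquad\int_M\tr V\le C\cE.$$
For $v\in Z$ this gives $\ip{Vv}{v}\ge\|v\|^2/2$. Let $\pi_Z$ be the projection onto $Z$. By heat kernel domination at time one, $\pi_Z(x,x)\le CI$. Summing over an orthonormal basis of $Z$, we obtain
$$\tfrac12\dim Z\le\int_M\tr\big(V\pi_Z(x,x)\big)\le C\cE,$$
as claimed.

\medskip
\noindent{\it Step 3.} The map $D$ is injective on $Y$, and takes an orthogonal basis of eigensections to orthogonal one-forms. By Lemma \ref{commute}(a), these are eigenforms of $H+\Ric-2\cF$, with eigenvalues at most $c_0/2$. Let $U=DY\cap Z^\perp$. For $v\in U$,
$$c_0\|v\|^2\le\ip{(H+\Ric)v}{v}\le2\ip{\cF v}{v}+\frac{c_0}2\|v\|^2.$$
Writing $\cF_+$ for the positive part of $\cF$, we deduce that $\ip{(H+1)v}{v}\le C\ip{\cF_+v}{v}$ on $U$. Lemma \ref{clr} and the first two steps now give
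$$r\le\dim U+\dim Z+C\cE\le C\int_M\tr\big((\cF^2)^{n/4}\big)+C\int_M\tr\cF^2.$$

If $n=4$ we are done. If $n>4$, apply the inequality $b^2\le\delta+C_\delta|b|^{n/2}$ to each of the $nr$ eigenvalues $b$ of $\cF$. For $\delta$ small, depending only on $M$, the resulting term $C\delta nr$ is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
After removal of singularities, $A_\infty$ is a smooth Yang-Mills connection over $M$, and each $B_j$ is a smooth Yang-Mills connection over the round $S^4$. The sum of their energies is at most the initial energy \cite{sc}. Apply Theorem \ref{closed} to each of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bogomolov}]
By the Donaldson-Uhlenbeck-Yau theorem \cite{do,uy}, $V$ has a Hermitian-Einstein metric. The induced connection on the real bundle $\mathfrak{su}(V)$, of rank $N^2-1$, is anti-self-dual and hence Yang-Mills. A parallel section would be a trace-free holomorphic endomorphism of $V$, and so vanishes by stability. The essential rank is therefore $N^2-1$. By the Chern-Weil formula, the energy of this connection is
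$$8\pi^2c_2(\operatorname{End}V)=8\pi^2\big(2Nc_2(V)-(N-1)c_1(V)^2\big).$$
Theorem \ref{closed} gives the result.
\end{proof}

\section{Examples}

For $5\le n\le9$, let $A_W$ be Weinkove's soliton \cite[Section 4]{we}. At the origin, $F_{ij}$ is a non-zero multiple of the rotation generator $e_i\wedge e_j$. Hence $\rho(A_W)=n$. The direct sum of $m$ copies of $A_W$ has essential rank $mn$. It has the same bound $K$ in operator norm, while $|F|^2$, and with it $\Lambda$, is multiplied by $m$. The linear dependence on $\Lambda$ in Theorem \ref{ancient} therefore cannot be improved. Products with Euclidean space give the same conclusion for every $n\ge5$. Likewise, the direct sum of $m$ copies of any rapidly forming singularity shows that the dependence on $\Theta$ in the Main Theorem is optimal.

In Theorem \ref{closed}, linear growth is attained even by irreducible connections. For every $k\ge1$, there are irreducible $SU(2k)$ instantons of charge $k$ on $S^4$ \cite{ahs}. Their essential rank is $4k$, and their energy is proportional to $k$.

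Finally, Theorem \ref{closed} needs a hypothesis on the fundamental group. A flat four-torus carries irreducible $SU(2)$ instantons of arbitrarily large charge $N$ \cite{ta2}. Their Nahm transforms \cite{bvb} are irreducible instantons on the dual torus, of complex rank $N$ and charge two. These have fixed energy and unbounded essential rank.

\end{document}
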